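\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{A Short Proof of Bounded Rainbow Connection in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\rule{2mm}{2mm}}
\newenvironment{proof}{\par\noindent{\bf Proof.}\,}{ $\qed$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
A path in an edge-colored graph is {\em rainbow} if no color repeats on it.
The {\em rainbow connection} $rc(G)$ is the least number of colors in an edge
coloring of $G$ under which every two vertices are joined by a rainbow path.
Chakraborty, Fischer, Matsliah and Yuster proved that a connected $n$-vertex
graph with minimum degree at least $\epsilon n$ has rainbow connection bounded
in terms of $\epsilon$, and that a suitable coloring can be found in polynomial
time. We prove this theorem by a single pass of a modified breadth-first search.
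Each layer of the search costs two colors, and one double count shows that there
are at most $4/\epsilon$ layers. The coloring has fewer than $8/\epsilon$ colors
and is found deterministically in linear time.
\end{abstract}

\section{Introduction}

The standard way to certify that a graph is connected is to search it from one
vertex, layer by layer. When all degrees are large there can be only a few
layers, and so the same search also bounds the diameter. It is natural to ask
which stronger forms of connectivity can be certified just as easily.

One such form is due to Chartrand et al.\ \cite{CJMZ}. Call a path in an
edge-colored graph {\em rainbow} if no color repeats on it, and call the graph
{\em rainbow connected} if every two vertices are joined by such a path. For a
connected graph $G$, the least number of colors that achieves this is its
{\em rainbow connection} $rc(G)$. (All graphs here are finite and simple, with at
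least two vertices.) This number is never smaller than the diameter, and it can
be much larger: in a star, no two edges may share a color. The main theorem of
Chakraborty, Fischer, Matsliah and Yuster \cite[Theorem 1.3]{CFMY} says that
linear minimum degree keeps it bounded.

\begin{theorem}[\cite{CFMY}]\label{thm:dense}
Let $\epsilon>0$. Connected $n$-vertex graphs with minimum degree at least
$\epsilon n$ satisfy $rc(G)\le C$, where $C$ depends on $\epsilon$ alone. For
fixed $\epsilon$, a coloring with at most $C$ colors that makes $G$ rainbow
connected can be computed in polynomial time.
\end{theorem}

The original proof uses a variant of Szemer\'edi's Regularity Lemma and a random
coloring, which is then derandomized. Elementary proofs followed. Writing
$\delta$ for the minimum degree, Krivelevich and Yuster \cite{KY} proved
$rc(G)<20n/\delta$ by splitting $G$ into two edge-disjoint spanning subgraphs
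and finding a small $2$-step dominating set in each. Chandran et al.\
\cite{CDRV} proved $rc(G)\le 3n/(\delta+1)+3$, which is tight up to an additive
constant. They build a special connected $2$-step dominating set in two stages,
and extend its coloring through a case analysis. The simplest proof we know of is
that of Kam\v{c}ev, Krivelevich and Sudakov \cite{KKS}, which gives
$rc(G)\le 16n/\delta$ for $\delta\ge4$. It has four steps: split the edges along
an Euler tour, after correcting the odd degrees; add edges to make both halves
connected; bound the diameter of each half by the theorem of Erd\H{o}s et al.\
\cite{EPPT}; and merge the layer colorings of the two halves, allowing for their
common edges.

In this paper we show that the graph need not be split, and that no dominating
set is needed. One search of $G$ itself suffices, and its analysis is no more
than a version of the count behind the diameter bound.

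\begin{theorem}\label{thm:main}
A connected graph $G$ with $n$ vertices, $m$ edges and minimum degree $\delta$
has $rc(G)<8n/\delta$. Moreover, a deterministic algorithm finds such a coloring
in time $O(m)$.
\end{theorem}

Theorem \ref{thm:dense} follows with $C=8/\epsilon$, and with a running time that
does not depend on $\epsilon$. The bound of \cite{CDRV} is stronger than ours;
what we gain is the simplicity of the proof, which uses no outside result.

The idea is as follows. In ordinary breadth-first search, two vertices of one
layer may have only one edge each leading back, so one cannot get by with a few
colors per layer. We therefore admit a vertex only when it has {\em two} edges
leading back. Such a search could get stuck, so we allow one exception in every
layer. This costs nothing, as only one vertex of a pair needs a choice of color.

The ingredients have precedents. Attaching vertices that have two neighbors in a
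rainbow connected subgraph, at the price of two new colors, is a device of Caro et
al.\ \cite{CLRTY} that is also used in \cite{CDRV}. Rainbow connected subgraphs are
grown in stages in \cite{CLRTY,BCRR}, and a pair of palettes, one for each end of
the path, appears in \cite{CFMY,KY,KKS}. Our admission rule, without the
exception, is that of $2$-neighbor bootstrap percolation (see \cite{CLR}). Our
count adapts the three-consecutive-layers argument for the diameter
\cite{EPPT,CFMY}. What we believe to be new is the search with one exception per
layer, and the fact that it ends after $O(n/\delta)$ layers.

Section \ref{sec:bound} defines the search and proves Theorem \ref{thm:main},
with the algorithm described at the end. Section \ref{sec:concl} gives a variant
of the argument and mentions open problems.

\section{Upper bound and algorithm}\label{sec:bound}

Throughout this section $G=(V,E)$ is as in Theorem \ref{thm:main}.

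\subsection{A modified version of breadth-first search}

We partition $V$ into layers $L_1,\ldots,L_t$, writing
$U_i=L_1\cup\cdots\cup L_i$. Let $L_1=\{v_1\}$ for an arbitrary vertex $v_1$. As
long as $U_{i-1}\ne V$, choose any vertex $v_i\notin U_{i-1}$ that has a neighbor
in $U_{i-1}$, which is possible since $G$ is connected, and set
$$
L_i=\{v_i\}\cup\{x\notin U_{i-1} : x \mbox{ has at least two neighbors in } U_{i-1}\}.
$$
By convention, $L_0$, $L_{t+1}$, $U_0$ and $U_{-1}$ are empty.

\begin{lemma}\label{lem:layers}
The number of layers satisfies $t\le 4n/\delta$.
\end{lemma}

We first deduce the theorem, and prove the lemma in Section \ref{sec:count}.

\subsection{Proof of Theorem \ref{thm:main}}

We use the colors $a_i,b_i$ for $2\le i\le t$. Every vertex of $L_i$ gives the
color $a_i$ to one of its edges to $U_{i-1}$. Every vertex of $L_i$ other than
$v_i$ gives the color $b_i$ to a second such edge. No edge is colored twice,
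since an edge can be colored only by its end in the later layer. All remaining
edges get the color $a_2$.

We show by induction on $i$ that any two vertices $x,y\in U_i$ are joined by a
rainbow path inside $U_i$ whose colors have index at most $i$. There is nothing
to prove if $x=y$, which covers $i=1$, or if $x,y\in U_{i-1}$. So let $x\ne y$ and
$x\in L_i$. If $y$ is in $L_i$ too, name the two vertices so that $y\neq v_i$.
Step from $x$ into $U_{i-1}$ along its edge of color $a_i$. If $y\in L_i$, step
from $y$ into $U_{i-1}$ along its edge of color $b_i$; otherwise stay at $y$. By
induction, the two vertices so reached are joined by a rainbow path inside
$U_{i-1}$ whose colors have index less than $i$. Together with the one or two
steps taken, this is the required path.

Taking $i=t$ and applying Lemma \ref{lem:layers}, we get
$rc(G)\le 2(t-1)<8n/\delta$.

To run the search in linear time, scan the edges at the vertices of each layer as
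soon as that layer is formed. For each vertex not yet in a layer, record the first
two scanned edges that reach it, and put it in a queue when the first one does.
The next layer consists of the vertices that have just received their second edge,
together with the first queued vertex not yet in a layer (earlier entries are
discarded). The recorded edges are the ones to be colored. Each edge is scanned
twice and each vertex is queued at most once, so the time is $O(m)$. \qed

\subsection{Proof of Lemma \ref{lem:layers}}\label{sec:count}

Observe that
\begin{equation}\label{eq:one}
\mbox{a vertex of $L_j$ has at most one neighbor in $U_{j-2}$,}
\end{equation}
since with two such neighbors it would have been placed in $L_{j-1}$.

Let $f_i$ be the number of neighbors of $v_i$ in layers of index at least $i+2$.
By (\ref{eq:one}), each vertex is counted in at most one $f_i$, so
$\sum_i f_i\le n$. The other neighbors of $v_i$ lie in
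$(L_{i-1}\cup L_i\cup L_{i+1})\setminus\{v_i\}$, except for at most one in
$U_{i-2}$, again by (\ref{eq:one}). Hence
$$
\delta\le \deg(v_i)\le |L_{i-1}|+|L_i|+|L_{i+1}|+f_i .
$$
Summing over $i=1,\ldots,t$ gives $t\delta\le 3n+n$. \qed

\section{Concluding remarks and open problems}\label{sec:concl}

\begin{itemize}
\item
The {\em $k$-rainbow index} $rx_k(G)$, defined in \cite{COZ}, is the least number
of colors for which every $k$ vertices lie in a tree with no repeated color. Thus
$rx_2(G)=rc(G)$. Cai, Li and Zhao \cite{CLZ} used repeated edge splitting to show
that $rx_k(G)=O(k^2n/\delta)$ when $\delta\ge 4k$. Combining a threshold rule like
ours with the greedy step of \cite{CDRV} makes the dependence on $k$ linear: for
connected $G$, $2\le k\le n$ and $\delta\ge k-1$,
$$
rx_k(G)\le \frac{3kn}{\delta-k+2}+2k-3 .
$$
In particular, $rc(G)\le 6n/\delta+1$.

To see this, let $D^+$ denote a set $D$ together with all vertices having at least
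$k$ neighbors in it. In the first round let $D$ be a single vertex, and mark this
vertex and its neighbors. While $D^{++}\ne V$, play another round: choose
$v\notin D^{++}$ as close to $D$ as possible, mark $v$ and all its neighbors
outside $D^+$, and then add to $D$ a shortest path from $v$ to $D$. This path has
at most three edges, as all of $D^{++}$ is within distance two of $D$. Each round
makes at least $\delta-k+2$ marks, because $v$ has at most $k-1$ neighbors in
$D^+$. A vertex with $k$ marks lies in $D$ or has $k$ neighbors there, so it is
never marked again. The number $r$ of rounds is therefore at most
$kn/(\delta-k+2)$, and the final $D$ is spanned by a tree $T$ with at most
$3(r-1)$ edges.

Give the edges of $T$ distinct colors, and apply the $k$-color extension of
\cite{CLZ} twice. That is, each vertex of $D^+\setminus D$ gives the new colors
$a_1,\ldots,a_k$ to $k$ of its edges to $D$, and each vertex of $V\setminus D^+$
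gives the new colors $b_1,\ldots,b_k$ to $k$ of its edges to $D^+$. All other
edges get $a_1$. Given $k$ vertices, the $j$th one reaches $T$ by a rainbow path
using only colors from $\{a_j,b_j\}$. These paths and $T$ form a connected
subgraph with no repeated color, and any spanning tree of it will do.

\item
The best constant in front of $n/\delta$ is $3$, by \cite{CDRV}. We do not know
whether it can be reached by a one-pass argument as short as that of Section
\ref{sec:bound}. Schiermeyer \cite{Sch} asked whether $rc(G)\le 3n/(\delta+1)$
holds with no additive term, and as far as we know this is still open.
\end{itemize}

\end{document}
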